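\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Counting abelian varieties of given order over $\FF_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The abelian varieties over $\FF_2$ with one rational point were classified by Madan--Pal and Robinson. We estimate the number of isogeny classes of dimension $g$ with $m$ rational points, for all $m\le 2^g$. This number is subexponential in $g$ exactly when $m=o(g)$, and above this threshold we determine its logarithm up to $O(g)$. We also show that in every large dimension $g$, each integer between an absolute constant and $3.5^g$ is the order of an ordinary, geometrically simple, principally polarized abelian variety over $\FF_2$.
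\end{abstract}

\maketitle

\section{Introduction}

The \emph{order} of an abelian variety $A$ over $\FF_q$ is the isogeny invariant $\#A(\FF_q)$. For $q>2$, the order of a simple abelian variety grows exponentially with its dimension \cite{kadets}. Over $\FF_2$ it need not grow at all. There are infinitely many simple isogeny classes of order $1$, classified by Madan--Pal \cite{madan-pal} and Robinson \cite{robinson}. D'Nelly-Warady--Kedlaya \cite{dk} decomposed them over $\overline{\FF}_2$ and found that none is both ordinary and geometrically simple.

No such classification is known for any larger order. Howe--Kedlaya \cite{howe-kedlaya} showed that every order occurs over $\FF_2$, and Kedlaya \cite{kedlaya} showed that it occurs for infinitely many simple abelian varieties. Two questions are raised in \cite[\S1]{kedlaya}. How many simple isogeny classes have a given dimension and order? For orders greater than $1$, can the varieties be taken ordinary, geometrically simple, and principally polarizable?

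On the first question, the total number of isogeny classes of dimension $g$ is known to be $2^{g^2/4+o(g^2)}$ \cite{dipippo-howe,lipnowski-tsimerman}, but we know of no earlier determination of the growth for a prescribed order greater than $1$. On the second, van Bommel--Costa--Li--Poonen--Smith \cite{bclps} give a positive answer in large dimension $g$ for orders between $1.51^g$ and $3.54^g$. Smith \cite{smith} describes the possible limiting distributions of Frobenius eigenvalues, but these determine the order only up to a factor $e^{o(g)}$.

Let $N(g,m)$ be the number of isogeny classes of abelian varieties over $\FF_2$ of dimension $g$ and order $m$. Let $N^*(g,m)$ be the number of these which are ordinary and geometrically simple and contain a principally polarized variety. All implied constants in this paper are absolute. Our main result is the following; its proof is completed in \S\ref{sec:proofs}.

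\begin{theorem}\label{T:main}
There is a constant $C_0\ge1$ such that the following hold for all sufficiently large $g$.
\begin{enumerate}
\item[(a)] If $C_0g\le m\le 2^g$, then $\log N(g,m)$ and $\log N^*(g,m)$ are both equal to
\begin{equation}\label{eq:main}
\frac g2\log\frac mg-\frac{(\log m)^2}{4\log 2}+O(g).
\end{equation}
\item[(b)] If $1\le m\le C_0g$, then
\[
\sqrt g+m\ \ll\ \log N(g,m)\ \ll\ \min\left\{\sqrt{mg\log g},\ \frac{g}{\log(2+g/m)}\right\}.
\]
\end{enumerate}
\end{theorem}

Thus the scarcity seen at order $1$ persists until the order is comparable to the dimension, and no further.

\begin{corollary}\label{C:threshold}
Let $g\to\infty$ with $1\le m\le 2^g$. Then $N(g,m)=e^{o(g)}$ if and only if $m=o(g)$.
\end{corollary}

For the upper bounds, we expand a Weil polynomial at two points outside the circle containing its roots: the point at infinity, and a point where its value gives the order. Both expansions have integer coefficients. Taking coefficients from the two in a suitable sequence reduces the count to a product of one-dimensional theta series. For the lower bounds, we perturb a variant of the polynomials of \cite{kedlaya} along an explicit basis. Spencer's discrepancy theorem \cite{spencer} lets us prescribe congruences as soon as $m\ge C_0g$.

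Below the threshold there are too few Weil polynomials to prescribe arbitrary congruences. A separate argument, using Liouville's inequality and the classification for order $1$, still yields existence.

\begin{theorem}\label{T:existence}
There is a constant $m_0$ such that for all sufficiently large $g$, every integer $m$ with $m_0\le m\le 3.5^g$ is the order of an ordinary, geometrically simple, principally polarized abelian variety of dimension $g$ over $\FF_2$.
\end{theorem}

The new range is $m<1.51^g$; for $m>2^g$ we simply quote \cite{bclps}. In particular, the second question above has a positive answer in \emph{every} large dimension for each fixed $m\ge m_0$. We do not settle the finitely many orders $2\le m<m_0$. This and other remaining problems are described in \S\ref{sec:questions}.

\section{Weil polynomials}

Let $\alpha$ be a variable, to be thought of as a Frobenius eigenvalue, and let $\Gamma$ be the circle $|\alpha|=\sqrt2$. For $\Phi\in\RR(\alpha)$ write $\overline\Phi=\Phi(2/\alpha)$; on $\Gamma$ this is the complex conjugate of $\Phi$. Put
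\[
\beta=\alpha+\overline\alpha,\qquad x=3-\beta,\qquad \gamma=\alpha-1,\qquad
\eta=\frac{\gamma}{\overline\gamma}=\frac{\alpha(\alpha-1)}{2-\alpha}.
\]
Then
\begin{equation}\label{eq:identities}
\gamma\overline\gamma=x,\qquad \gamma+\overline\gamma=1-x,\qquad \alpha-2=-\alpha\overline\gamma.
\end{equation}

Let $\calP(g,m)$ be the set of monic $P\in\ZZ[\beta]$ of degree $g$ with all roots in $[-2\sqrt2,2\sqrt2]$ and with $P(3)=m$. We call $P(3)$ the order of $P$; it is the constant term of $P$ as a polynomial in $x$. By the Honda--Tate theorem over a prime field (see \cite[\S3]{dk}), taking real Weil polynomials identifies the isogeny classes counted by $N(g,m)$ with $\calP(g,m)$. A class is simple if and only if $P$ is irreducible, and ordinary if and only if $P(0)$ is odd. Its Frobenius eigenvalues, which we call the \emph{eigenvalues of $P$}, are the solutions of $P(\alpha+2/\alpha)=0$.

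\begin{lemma}\label{lem:criteria}
Let $P\in\calP(g,m)$ be irreducible and different from $\beta^2-8$.
\begin{enumerate}
\item[(a)] If no quotient of two distinct eigenvalues of $P$ is a root of unity, then the isogeny class is geometrically simple.
\item[(b)] If $\Delta(P)=(-1)^gP(2\sqrt2)P(-2\sqrt2)$ is not a square, then the isogeny class contains a principally polarized variety.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \cite[Lemma~2.1]{dk}. For (b), let $\alpha$ be an eigenvalue. Since $\Delta(P)>0$ is the norm of $8-\beta^2$, this element has odd valuation at some finite prime of $\QQ(\beta)$. That prime ramifies in the CM field $\QQ(\alpha)=\QQ(\beta,\sqrt{\beta^2-8})$. By \cite[Theorem~1.1]{howe}, such ramification implies the conclusion.
\end{proof}

We need the following consequences of the classification for order $1$.

\begin{lemma}\label{lem:order 1}
The number of irreducible polynomials of order $1$ and degree at most $X$ is $O(X)$. They include distinct polynomials of degree $\phi(n)$, one for each $n>30$. If such a polynomial has degree greater than $4$, then its roots are permuted by $x\mapsto1/x$.
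\end{lemma}
\begin{proof}
By Madan--Pal and Robinson (see \cite[Theorem~4.1]{dk}), the roots of these polynomials are the solutions of $x+x^{-1}=4+\zeta+\zeta^{-1}$ for $\zeta$ a root of unity. The solutions with $\zeta$ of order $n$ form one Galois orbit of size $\max\{2,\phi(n)\}$, except that for $n=2,7,30$ they form orbits of size at most $4$. Finally, $\#\{n:\phi(n)\le X\}=O(X)$ \cite{bateman}.
\end{proof}

For $\Phi\in\ZZ[\alpha,\overline\alpha]=\ZZ[\beta]\oplus\ZZ[\beta]\alpha$, define
\[
S(\Phi)=\frac{\Phi-\overline\Phi}{\alpha-\overline\alpha}\in\ZZ[\beta].
\]
The next lemma is a form of the winding number argument of \cite{bclps,kedlaya}.

\begin{lemma}\label{lem:winding}
Suppose that $\Phi\in\ZZ[\alpha,\overline\alpha]$, as a Laurent polynomial in $\alpha$, has leading term $\alpha^{g+1}$ and no exponent below $-g$. If $\Phi$ has no zeros with $|\alpha|\ge\sqrt2$, then $S(\Phi)\in\calP(g,\Phi(2)-\Phi(1))$, and $\pm2\sqrt2$ are not roots of $S(\Phi)$.
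\end{lemma}
\begin{proof}
Letting $\alpha\to\infty$ shows that $S(\Phi)$ is monic of degree $g$, and taking $\alpha=2$ gives its order. The winding number of $\Phi$ on $\Gamma$ is $g+1$. Hence along the upper half of $\Gamma$ its argument increases by $(g+1)\pi$, starting from a multiple of $\pi$. So $\Phi$ is real at $g$ or more interior points of this arc.
\end{proof}

\section{Representations of the order}

By a \emph{representation} of $m$ we mean a monic $h\in\ZZ[\alpha]$ with $h(2)=m$ and with no zeros in $|\alpha|\ge\sqrt2$. For $n\ge1$, Lemma~\ref{lem:winding} then gives
\begin{equation}\label{eq:basic family}
S(\gamma^nh)\in\calP(n+\deg h-1,m).
\end{equation}

\begin{lemma}\label{lem:representations}
\begin{enumerate}
\item[(a)] Every positive integer has a representation.
\item[(b)] Every sufficiently large $m$ has a representation $h$ with $|h|\asymp\sqrt m$ on $\Gamma$ and $\log_2m-O(1)\le\deg h\le\log_2m-1$.
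\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we use nonadjacent binary expansions, as in \cite{howe-kedlaya}. Put $h_1=1$, $h_{2m}=\alpha h_m$, and $h_{4m\pm1}=\alpha^2h_m\pm1$. By induction and Rouch\'e's theorem, $h_m$ is a representation with $|h_m|\ge1$ on $\Gamma$.

For (b), note that $\log_25$ is irrational. So for each large $m$ there are integers $j$ and $a$, with $4\le a=O(1)$, such that $5^a2^j\le m\le5^a2^j(1+2^{-5})$. Write $m=5^a(2^j+b)+r$ with $0\le b\le2^{j-5}$ and $0\le r<5^a$. Let $\sigma$ be the polynomial with coefficients in $\{0,1\}$ and $\sigma(2)=b$. On $\Gamma$ we have $|\sigma|\le 2^{(j-5)/2}/(1-2^{-1/2})<0.61\cdot2^{j/2}$. We may thus take $h=(\alpha^2+1)^a(\alpha^j+\sigma)+r$. Its degree $j+2a$ is at most $\log_2m-1$ because $5^4>2^9$.
\end{proof}

\section{Expansions at two points}

In this section we use the coordinate $z=\sqrt2/\alpha$, which takes the exterior of $\Gamma$ to the unit disc. The points $\alpha=\infty$ and $\alpha=2$ become $0$ and $z_0=1/\sqrt2$, and
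\[
x=2(z-z_0)(1-z_0z)/z.
\]
For $Q\in\RR[\beta]$ of degree at most $g$, the function $G_Q=Q/\gamma^g$ is holomorphic for $|z|\le1$. If $P\in\calP(g,m)$ has eigenvalues $\sqrt2e^{\ii\theta_1},\dots,\sqrt2e^{\ii\theta_{2g}}$, then
\begin{equation}\label{eq:GP}
G_P=\frac{R_P(z)}{(1-z_0z)^g},\qquad R_P(z)=\prod_{i=1}^{2g}(1-ze^{-\ii\theta_i}),\qquad G_P(0)=1,\quad G_P(z_0)=m.
\end{equation}
Put $s_\nu(P)=\sum_ie^{-\ii\nu\theta_i}\in\RR$. Write $\|F\|_r$ for the root mean square of $F$ on $|z|=r$.

\begin{lemma}\label{lem:evaluation}
Let $r=1$, or let $r=1-1/g$ with $g\ge10$. Let $F$ belong to the Hardy space $H^2$ of the disc $|z|<r$. Suppose that $a,j\ge0$, that $a+j\le g$, and that
\[
F=u\beta^{-a}+O(z^{a+1})\ \text{ near }0,\qquad F=vx^j+O(x^{j+1})\ \text{ near }z_0.
\]
Then $\|F\|_r\gg2^{(j-a)/2}|u|+2^{(a-j)/2}|v|$.
\end{lemma}
\begin{proof}
Let $B=r(z-z_0)/(r^2-z_0z)$, which has modulus $1$ on $|z|=r$. Then $f=F/((z/r)^aB^j)$ lies in $H^2$ and has the same norm as $F$, so $|f(0)|+|f(z_0)|\ll\|F\|_r$. Direct evaluation gives
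\[
|f(0)|=2^{(j-a)/2}r^{a+j}|u|,\qquad |f(z_0)|=2^{(a-j)/2}r^{a-j}(2r^2-1)^j|v|.
\]
The factors involving $r$ are bounded below.
\end{proof}

We now fix the sequence in which coefficients are taken. Let $\kappa=\lfloor\log_2m\rfloor$ and $(a_1,j_1)=(1,1)$. For $1\le i<g$, say that step $i$ is \emph{at $0$} if $a_i-j_i<\kappa$, and in that case put $(a_{i+1},j_{i+1})=(a_i+1,j_i)$. Otherwise say that it is \emph{at $z_0$}, and put $(a_{i+1},j_{i+1})=(a_i,j_i+1)$. Then $a_i+j_i=i+1$ and $-1\le a_i-j_i\le\min\{i-1,\kappa\}$. In particular $a_i\ge i/2$.

Put $M_i=\min\{2^i,m\}$. At a step at $z_0$ we have $a_i-j_i=\kappa$ and $M_i=m$. Hence Lemma~\ref{lem:evaluation} with $(a,j)=(a_i,j_i)$ gives
\begin{equation}\label{eq:step}
\|F\|_r^2\gg\begin{cases}|u|^2/M_i&\text{if step $i$ is at $0$,}\\ |mv|^2/M_i&\text{if step $i$ is at $z_0$.}\end{cases}
\end{equation}
Moreover, if $G_Q$ vanishes to orders at least $a_g$ at $0$ and $j_g$ at $z_0$, then $Q=0$. Indeed, $Q$ is then divisible by $x^{j_g}$ and has degree at most $g-a_g<j_g$.

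Let $\vartheta(y)=\sum_{n\in\ZZ}e^{-\pi yn^2}$. This function is decreasing, it satisfies $\vartheta(y)\le1+y^{-1/2}$, and $\log\vartheta$ is integrable on $(0,\infty)$.

\begin{lemma}\label{lem:theta}
Let $H_0\supseteq\dots\supseteq H_n$ be closed subspaces of a real Hilbert space. Assume that $H_i$ is the kernel of a linear form $\lambda_i$ on $H_{i-1}$ satisfying $\ell_i|\lambda_i(F)|\le\|F\|$, where $\ell_i>0$. Let $X$ be a subset of a translate of $H_0$, all of whose elements satisfy $\|F\|^2\le E$. Suppose that for $F,F'\in X$ we have $\lambda_i(F-F')\in\ZZ$ whenever $F-F'\in H_{i-1}$, and $F=F'$ whenever $F-F'\in H_n$. Then for all $t>0$,
\[
\#X\le e^{\pi tE}\prod_{i=1}^n\vartheta(t\ell_i^2).
\]
\end{lemma}
\begin{proof}
We show by induction on $n$ that $\sum_{F\in X}e^{-\pi t\|F\|^2}\le\prod_i\vartheta(t\ell_i^2)$. If $n=0$, then $\#X\le1$. For the induction step we may assume $\lambda_1\ne0$. Let $w\in H_0$ be a unit vector orthogonal to $H_1$. The numbers $y=\langle F,w\rangle$ lie in one coset of $\ell\ZZ$, where $\ell=1/|\lambda_1(w)|\ge\ell_1$. For fixed $y$, the vectors $F-yw$ lie in a translate of $H_1$ and have squared norms $\|F\|^2-y^2$, so the induction hypothesis applies to them. By Poisson summation, the sum of $e^{-\pi ty^2}$ over a coset of $\ell\ZZ$ is at most $\vartheta(t\ell^2)$.
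\end{proof}

The size of $G_P$ on the unit circle varies greatly with $P$, so we first divide $\calP(g,m)$ into classes which share a majorant.

\begin{lemma}\label{lem:weights}
Let $1\le K\le g$ be an integer and put $L=g/K$. There is a set of $e^{O(K)}$ positive functions $W$ on the unit circle, each with $\log W$ bounded and of mean $O(L)$, such that every $P\in\calP(g,m)$ satisfies $|R_P|\le W$ for one of them.
\end{lemma}
\begin{proof}
By Carneiro--Vaaler \cite[Theorem~1.5]{carneiro-vaaler}, there is a real trigonometric polynomial $U(\theta)\ge\log|1-e^{\ii\theta}|$ of degree at most $K$, with mean $(\log2)/(K+1)$ and with $|\widehat U(\nu)|\le1/(2|\nu|)$ for $\nu\ne0$. Then $f_P(\theta)=\sum_iU(\theta-\theta_i)$ majorizes $\log|R_P(e^{\ii\theta})|$ and has mean at most $2L$.

Let $\mathcal F$ be the Fej\'er kernel of degree $2K$, normalized to have integral $1$ over a period. The function
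\[
D_P(\theta)=\sum_i\int_0^\theta\mathcal F(t-\theta_i)\,dt
\]
increases from $0$ to $2g$ on $[0,2\pi]$. Record the values of $\lfloor D_P/L\rfloor$ at the points $2\pi b/(4K+1)$ for $0\le b\le4K$. They form a nondecreasing sequence in $\{0,\dots,2K\}$, so at most $2^{6K+1}$ records occur. For each record choose one polynomial $P_0$ having it.

Suppose that $P$ has the same record as $P_0$. Then $D_P-D_{P_0}$ is a trigonometric polynomial of degree at most $2K$, bounded by $L$ at $4K+1$ equally spaced points. Its root mean square is therefore at most $L$. For $1\le|\nu|\le K$, its $\nu$-th coefficient has modulus at least $|s_\nu(P)-s_\nu(P_0)|/(4\pi|\nu|)$. It follows that $f=f_P-f_{P_0}$ has root mean square at most $2\pi L$, and that $f'$ has root mean square at most $2\pi KL$.

Divide the circle into $K$ equal arcs $I$, and put $n_I=\lceil L^{-1}\max_I|f|\rceil$. Since $\max_I|f|\le|I|^{-1}\int_I|f|+\int_I|f'|$, we have $\sum_In_I=O(K)$. So there are $e^{O(K)}$ possible vectors $(n_I)$. Take $W=\exp(f_{P_0}+Ln_I)$ on $I$.
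\end{proof}

\begin{lemma}\label{lem:upper}
There is a constant $C>0$ such that for all integers $1\le K\le g$ and all $t>0$,
\[
N(g,m)\le e^{CK+\pi t}\prod_{i=1}^{g-1}\left(1+\sqrt{e^{Cg/K}M_i/t}\right).
\]
\end{lemma}
\begin{proof}
Fix $W$ from Lemma~\ref{lem:weights}, and let $X$ be the set of $G_P$ with $P\in\calP(g,m)$ and $|R_P|\le W$. We may assume that $X$ is nonempty. Let $\Omega$ be an outer function with $|\Omega|=W/|1-z_0z|^g$ on the unit circle. For $G_P\in X$, the function $\log|\Omega/G_P|$ is the Poisson integral of $\log(W/|R_P|)$, which is nonnegative with mean $O(L)$. By \eqref{eq:GP},
\[
|\Omega(0)|\le e^{O(L)},\qquad|\Omega(z_0)|\le me^{O(L)}.
\]

Give the space of functions $G_Q$ the norm $\|G_Q/\Omega\|_1$, so that elements of $X$ have norm at most $1$. Let $H_{i-1}$ consist of the $G_Q$ vanishing to orders at least $a_i$ at $0$ and $j_i$ at $z_0$. Let $\lambda_i$ be the coefficient of $\beta^{g-a_i}$ in $Q$ if step $i$ is at $0$, and the coefficient of $x^{j_i}$ in $Q$ otherwise. Applying \eqref{eq:step} to $G_Q/\Omega$ shows that we may take $\ell_i^2=e^{-O(L)}/M_i$. Now apply Lemma~\ref{lem:theta} and sum over $W$.
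\end{proof}

For small $m$ we get a better bound by taking logarithms, which amounts to counting power sums of roots as in \cite{dubickas-konyagin}.

\begin{lemma}\label{lem:upper simple}
The number of irreducible $P\in\calP(g,m)$ is at most $\exp(O(\sqrt{mg\log(2mg)}))$.
\end{lemma}
\begin{proof}
We may assume $g\ge10$. Put $r=1-1/g$ and $\rho=r^2$. On real power series $F=\sum_{\nu\ge1}F_\nu z^\nu$ use the norm $\|F\|^2=\sum\nu\rho^\nu F_\nu^2$. To $P$ we attach
\[
F_P=\log G_P=-\sum_{\nu\ge1}(s_\nu-gz_0^\nu)\frac{z^\nu}{\nu}.
\]
We bound its norm by the classical discriminant argument. Write the roots of $P$ as $\beta_i=2\sqrt2\cos\theta_i$ for $1\le i\le g$. Then
\[
|\beta_i-\beta_j|=\sqrt2\,|1-e^{\ii(\theta_i+\theta_j)}|\,|1-e^{\ii(\theta_i-\theta_j)}|.
\]
For $|w|=1$ we have $|1-w|\le|1-\rho w|/r$ and $|1-\rho w|\ge1/g$. As the discriminant of $P$ is a nonzero integer,
\[
0\le\sum_{i\ne j}\log|\beta_i-\beta_j|\le\frac{g^2}2\log2-\sum_{\nu\ge1}\frac{\rho^\nu s_\nu^2}{2\nu}+O(g\log g).
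\]
Also $\sum\rho^\nu z_0^{2\nu}/\nu\le\log2$. Since $R_P(z_0)=2^{-g}m$,
\[
\sum_{\nu\ge1}\frac{\rho^\nu s_\nu z_0^\nu}\nu=-\log R_P(\rho z_0)=g\log2-\log m+O(1).
\]
When we expand $\|F_P\|^2$ using these three estimates, the terms of size $g^2$ cancel. This leaves $\|F_P\|^2\le E$ with $E\asymp g\log(2mg)$.

Define $H_{i-1}$ by orders of vanishing as before. In the notation of Lemma~\ref{lem:evaluation}, let $\lambda_i$ be $u$ at a step at $0$, and $mv$ at a step at $z_0$. If $F_P-F_{P'}=\log(P/P')$ lies in $H_{i-1}$, then its image under $\lambda_i$ is the coefficient of $\beta^{g-a_i}$ or of $x^{j_i}$ in $P-P'$, which is an integer. On $H_{i-1}$ we have $\|F\|^2\ge a_i\|F\|_r^2$, so \eqref{eq:step} allows $\ell_i^2=ci/m$ for a constant $c>0$. By Lemma~\ref{lem:theta}, the logarithm of the count is at most
\[
\pi tE+\int_0^\infty\log\vartheta(cty/m)\,dy=\pi tE+O(m/t).
\]
Take $t=\sqrt{m/E}$.
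\end{proof}

\section{Rounding and congruences}

For $y\in\RR^n$, put $\|y\|_*=\max_{|w|=1}|\sum_{j=1}^ny_jw^j|$.

\begin{lemma}\label{lem:rounding}
There is a constant $C_1$ with the following properties.
\begin{enumerate}
\item[(a)] The lattice $\ZZ^n$ has covering radius at most $C_1\sqrt n$ for $\|\cdot\|_*$.
\item[(b)] If a lattice $\Lambda\subset\RR^n$ has covering radius at most $\delta/2$, then each translate of $\Lambda$ has at least $(\delta/(2C_1\sqrt n))^n/\det\Lambda$ points of norm at most $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Bernstein's inequality, $\|y\|_*$ is at most twice the corresponding maximum over the $8n$-th roots of unity. Taking real and imaginary parts there gives $16n$ linear forms with coefficients in $[-1,1]$. Spencer's theorem \cite{spencer} says that for $n'$ such forms in at most $n'$ variables, some choice of values $\pm1$ makes all the forms at most $6\sqrt{n'}$ in absolute value. So every subset of the coordinates supports a vector of signs with norm $O(\sqrt n)$.

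We now round one binary digit at a time, as in \cite{lsv}. A point of $2^{-b}\ZZ^n$ is within $O(2^{-b}\sqrt n)$ of $2^{1-b}\ZZ^n$. Summing over $b$ proves (a) for dyadic points, and hence for all points.

By (a), the unit ball has volume at least $(C_1\sqrt n)^{-n}$. In (b), choose a measurable fundamental domain for $\Lambda$ inside the ball of radius $\delta/2$. Its translates by the points being counted cover that ball, and comparing volumes gives the claim.
\end{proof}

\begin{lemma}\label{lem:lower}
There are constants $C_0\ge 1$ and $s$ such that for $g$ large and $C_0g\le m\le2^g$, some $P_0\in\calP(g,m)$ has the following property. For every $Q\in x\ZZ[\beta]$ of degree less than $g-s$, the logarithm of the number of $P\in\calP(g,m)$ with $P\equiv P_0+Q\pmod6$ is at least \eqref{eq:main}.
\end{lemma}
\begin{proof}
Take $h$ from Lemma~\ref{lem:representations}(b). Put $k=\deg h$, $n=g+1-k\ge2$, and $P_0=S(\gamma^nh)$. Consider
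\begin{equation}\label{eq:perturbation}
\Phi=\gamma^n\left(h+\eta^{-1}f_1(\alpha)+f_2(\eta^{-1})+\gamma^{-1}f_3(\eta^{-1})\right),
\end{equation}
where $f_1,f_2,f_3$ are integer polynomials without constant term, of degrees at most $k-s$, $(n-1)/2$, $(n-2)/2$ respectively. Then $\Phi\in\ZZ[\alpha,\overline\alpha]$, $\Phi(2)=m$, and $\Phi(1)=0$.

On $\Gamma$ we have $|\eta|=1$, $|\gamma|\asymp1$, and $|h|\asymp2^{k/2}$. So there is a constant $\delta>0$ such that the bounds
\begin{equation}\label{eq:small}
|f_1(\alpha)|,\ |f_2(\eta^{-1})|,\ |f_3(\eta^{-1})|\le\delta2^{k/2}\qquad\text{on }\Gamma
\end{equation}
imply $|\Phi/(\gamma^nh)-1|<1$ on $\Gamma$. This inequality extends to the exterior by the maximum principle, and then $S(\Phi)\in\calP(g,m)$ by Lemma~\ref{lem:winding}.

We claim that $(f_1,f_2,f_3)\mapsto S(\Phi)-P_0$ is an isomorphism onto the group of polynomials in $x\ZZ[\beta]$ of degree less than $g-s$. The polynomial $U_r=S(\gamma^r)$ is monic of degree $r-1$ and equals $1$ at $x=0$. By \eqref{eq:identities}, the monomials of $f_2$ and $f_3$ contribute
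\[
xU_{n-2},\quad xU_{n-3},\quad x^2U_{n-4},\quad x^2U_{n-5},\quad\dots.
\]
These form a basis of the polynomials in $x\ZZ[\beta]$ of degree at most $n-2$. To see this, use the first to remove the top coefficient, use the second to remove the coefficient of $x$, and continue in the same way. The monomial $\alpha^i$ of $f_1$ contributes a multiple of $x$ with leading term $-\beta^{n+i-2}$. These account for the degrees from $n-1$ to $g-s-1$, proving the claim.

The congruence on $P$ thus prescribes $f_1,f_2,f_3$ modulo $6$. We count the solutions of \eqref{eq:small} by applying Lemma~\ref{lem:rounding}(b) to each of the three polynomials. For $f_2$ and $f_3$, the lattice is $6\cdot2^{-k/2}$ times the standard one. Its covering radius is $O(\sqrt{g/m})$, which is at most $\delta/2$ if $C_0$ is large. For $f_1$, the lattice is $\bigoplus_{i=1}^{k-s}6\cdot2^{(i-k)/2}\ZZ$. Rounding each coordinate separately shows that its covering radius is $O(2^{-s/2})$, which is at most $\delta/2$ if $s$ is large. The number of triples is therefore at least
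\[
e^{-O(g)}g^{-g/2}\,2^{k(n-2)/2}\prod_{i=s}^{k-1}2^{i/2}=e^{O(g)}g^{-g/2}\,2^{kg/2-k^2/4}.
\]
Since $k=\log_2m+O(1)$, this is the required bound.
\end{proof}

As in \cite{bclps}, the geometric properties can be forced by a congruence. In our situation the modulus $6$ is enough.

\begin{lemma}\label{lem:congruence}
For $g$ large, the polynomial $Q$ in Lemma~\ref{lem:lower} can be chosen so that every $P\in\calP(g,m)$ with $P\equiv P_0+Q\pmod6$ is counted by $N^*(g,m)$.
\end{lemma}
\begin{proof}
Put $b=1$ if $m$ is even and $b=0$ otherwise, and put $d=g-b$. Monic irreducible polynomials over $\FF_2$ are asymptotically equidistributed with respect to the $s$ coefficients after the leading one \cite{hayes}. So there are $\gg2^d/d$ irreducible $f\in\FF_2[\beta]$ of degree $d$ with $\deg(x^bf-P_0)<g-s$.

At most $g^{11}2^{d/2}$ of them have a root $\omega$ satisfying
\begin{equation}\label{eq:bad root}
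\omega^{r(2^i-1)}=1\qquad\text{for some }1\le i\le d/2\text{ and }1\le r\le g^5.
\end{equation}
Choose any other $f$. Since $x^bf$ and $P_0$ agree modulo $2$ at $x=0$, we may require $P\equiv x^bf\pmod2$. Modulo $3$ the polynomial $\beta^2-8$ is irreducible. So we may also require that $P$ be nonzero modulo $3$ at $x=1$ and $x=2$, and that $\Delta(P)\equiv-1\pmod3$.

Such a $P$ is ordinary. If it were reducible, it would have a linear factor congruent to $x$ modulo $2$. Since $0<x<6$ at its roots, it would vanish at $x=2$ or $x=4$, which we have excluded modulo $3$. So $P$ is irreducible, and Lemma~\ref{lem:criteria}(b) applies.

Suppose that two distinct eigenvalues of $P$ have quotient a root of unity of order $r$. Then $\phi(r)\le4g^2$, so $r\le g^5$. Fix a prime of $\overline\QQ$ above $2$. After replacing both eigenvalues by their complex conjugates if necessary, we may assume that both are units at this prime. They then reduce to distinct roots of the separable polynomial $x^bf$. The quotient of two such roots is conjugate to $\omega^{\pm(2^i-1)}$ with $1\le i\le d/2$. This gives \eqref{eq:bad root}, contrary to the choice of $f$. Hence Lemma~\ref{lem:criteria}(a) applies as well.
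\end{proof}

\section{Small orders}

We now treat existence for $m\le C_0g$. We begin with geometric simplicity. For order $1$, this is studied in \cite[\S5]{dk} through the torsion points on a surface in $\GG_m^3$. We use the points of small height on essentially the same surface.

\begin{lemma}\label{lem:geometrically simple}
There is a constant $\epsilon>0$ such that every irreducible $P\in\calP(g,m)$ with $1<m<e^{\epsilon g}$ defines a geometrically simple isogeny class.
\end{lemma}
\begin{proof}
The map $\eta\colon\GG_m\setminus\{1,2\}\to\GG_m$ is finite. Hence the triples $(\eta(\alpha),\eta(\zeta\alpha),\zeta)$, for $\alpha,\zeta\alpha\in\GG_m\setminus\{1,2\}$, form a closed subvariety $Y$ of $\GG_m^3$. By Zhang's theorem \cite{zhang}, every algebraic point of $Y$ of sufficiently small height lies on a torsion coset contained in $Y$.

Suppose that $\alpha_0$ and $\zeta\alpha_0$ are eigenvalues of $P$, with $\zeta$ a root of unity. By \eqref{eq:identities}, $\gamma(\alpha_0)$ and $\overline\gamma(\alpha_0)$ are coprime algebraic integers of norm $m$. All conjugates of their quotient have modulus $1$. Thus $\eta(\alpha_0)$ and its conjugate $\eta(\zeta\alpha_0)$ have absolute logarithmic height $(\log m)/(2g)>0$. For small $\epsilon$, we obtain a nontorsion point on a torsion coset in $Y$.

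Intersecting this coset with $\GG_m^2\times\{\zeta\}$ gives a torsion coset of positive dimension in the fiber of $Y$ over $\zeta$. That fiber is an irreducible curve, so it is itself a coset. Hence $\eta(\alpha)^a\eta(\zeta\alpha)^b$ is constant for some $(a,b)\ne(0,0)$. The order of vanishing at $\alpha=0$ gives $a+b=0$. So $\eta(\alpha)$ and $\eta(\zeta\alpha)$ have the same zeros, and $\zeta=1$. Now apply Lemma~\ref{lem:criteria}(a).
\end{proof}

For the rest of the section, $h$ is a representation of $m$ of degree $k$, and
\[
n=g+1-k\ge3,\qquad\Phi=\gamma^nh,\qquad P=S(\Phi).
\]
We record three formulas:
\begin{align}
P&\equiv(\Phi(\beta)-\Phi(0))/\beta\pmod2,\label{eq:mod 2}\\
P&\equiv m+\bigl((3-2n)m-2h'(2)\bigr)x\pmod{x^2},\label{eq:mod x2}\\
P(\pm2\sqrt2)&=\Phi'(\pm\sqrt2).\label{eq:endpoints}
\end{align}
The first follows from $\alpha\overline\alpha=2$. The second follows from the expansions $\alpha=2-2x+O(x^2)$ and $\overline\alpha=1+x+O(x^2)$. The third follows by letting $\alpha\to\pm\sqrt2$.

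\begin{lemma}\label{lem:Liouville}
Suppose that $h=h_1h_2$ with $h_1,h_2\in\ZZ[\alpha]$, and let $p$ be a prime not dividing $h_2(2)$. If $P$ has an irreducible factor of degree $d$ whose order is divisible by $p^a$, then $p^{an}\le(\max_\Gamma|h_1|)^{2d}$.
\end{lemma}
\begin{proof}
Let $\alpha$ be an eigenvalue of the factor. Then $[\QQ(\alpha):\QQ]=2d$, the norm of $\overline\gamma$ is the order of the factor, and $\gamma^nh(\alpha)=\overline\gamma^nh(\overline\alpha)$. At any prime above $p$ dividing $\overline\gamma$, we have $\alpha\equiv2$ by \eqref{eq:identities}, so $\gamma$ and $h_2(\alpha)$ are units. There $h_1(\alpha)$ is divisible by $\overline\gamma^n$. Hence $p^{an}$ divides the norm of $h_1(\alpha)$, which is nonzero.
\end{proof}

\begin{lemma}\label{lem:small factors}
If $m>1$, then every irreducible factor of $P$ of order $1$ has degree at most $\max\{4,2k\}$.
\end{lemma}
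\begin{proof}
Let $\iota(\alpha)=2(\alpha-1)/(\alpha-2)$. This involution commutes with $\alpha\mapsto2/\alpha$, preserves $\Gamma$ and its exterior, and exchanges $2$ with $\infty$. Since $\gamma\circ\iota=-1/\overline\gamma$, it fixes $\eta$ and inverts $x$.

Put $H=h/\gamma^k$. Each eigenvalue of $P$ satisfies $\overline H/H=\eta^{g+1}$. Consider an irreducible factor of order $1$ and degree $d>4$. By Lemma~\ref{lem:order 1}, $\iota$ permutes its $2d$ eigenvalues. They are therefore zeros of $\overline H/H-(\overline H/H)\circ\iota$, a rational function of degree at most $4k$.

It remains to see that this function is not identically zero. If it were, then $J=H/(H\circ\iota)$ would satisfy $J=\overline J$. Now $J$ has no zeros or poles in $|\alpha|\ge\sqrt2$, including $\infty$. It would thus have none at all, and would be constant. But $J(2)=m$ and $J(\infty)=1/m$.
\end{proof}

\begin{lemma}\label{lem:small orders}
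There is a constant $m_0$ such that $N^*(g,m)>0$ whenever $g$ is sufficiently large and $m_0\le m\le C_0g$.
\end{lemma}
\begin{proof}
If $m$ is even, put $m_1=m$. If $m$ is odd, write $m=\prod_im_i$, where the $m_i$ are powers of distinct primes $p_i$ and $m_1$ is the largest. In both cases $m$ divides $\operatorname{lcm}(1,\dots,m_1)$, so $m_1\gg\log m$. We take $h=\prod_ih_i$, where $h_i$ is a representation of $m_i$.

We first choose $h_i$ for $i>1$. Let $M$ be a large constant, and fix one representation of each positive integer below $M$. Then fix a prime $\ell\equiv3\pmod8$ such that none of these vanishes at $\sqrt2$ in the field $\ZZ[\sqrt2]/\ell$. If $m_i<M$, use the fixed representation. Otherwise start from Lemma~\ref{lem:representations}(b). Add $\alpha-2$ if necessary to make $h_i(\sqrt2)$ nonzero modulo $\ell$. Then add $2(\alpha-2)(\alpha^2-2)^2$ if necessary to make $p_i\nmid h_i'(2)$. By Rouch\'e's theorem the result is a representation once $M$ is large, independently of $\ell$. Put $h_*=\prod_{i>1}h_i$. Then $h_*(0)$ is odd, and $h_*(\sqrt2)$ is nonzero modulo $\ell$.

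To define $h_1$, take the representation of $m_1$ from Lemma~\ref{lem:representations}(b) and add
\[
(\alpha-2)\Bigl(b_0+2(\alpha^2-2)(u+v\alpha)+2(\alpha^2-2)^2\bigl(b_1+(\alpha-2)f\bigr)\Bigr).
\]
Here $b_0,b_1\in\{0,1\}$ and $u,v\in\{0,\dots,\ell-1\}$. The polynomial $f$ has degree at most $9$ and coefficients in $\{0,\dots,T-1\}$, where $T=\lfloor m_1^{1/4}\rfloor$. For $m_0$ large, every choice gives a representation of $m_1$ of the same degree. We have $|h_i|^2\ll m_i$ on $\Gamma$ for all $i$, and $k\ll\log m\ll\log g$.

Choose $b_0$ so that $\Phi'(0)$ is odd; then $P$ is ordinary by \eqref{eq:mod 2}. As $u$ and $v$ vary, $\Phi'(\sqrt2)$ runs over all of $\ZZ[\sqrt2]/\ell$. By \eqref{eq:endpoints}, we may choose them so that $\Delta(P)$ is not a square modulo $\ell$. If $m$ is odd, choose $b_1$ so that $p_1\nmid h_1'(2)$; otherwise take $b_1=0$. None of these choices disturbs an earlier one, and all three properties hold for every $f$.

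We claim that $P$ has only one irreducible factor of order greater than $1$. Suppose first that $m$ is even. Then $h(0)$ is even, so by \eqref{eq:mod 2} the coefficients of $1,x,\dots,x^{n-1}$ in $P$ are even. Also $h'(2)\equiv\Phi'(0)\equiv1\pmod2$. By \eqref{eq:mod x2}, one of the first two coefficients is therefore congruent to $2$ modulo $4$. As in \cite{kedlaya}, the $2$-adic Newton polygon now has an edge of height $1$ and length at least $n-1=g-k$. So $P$ has an irreducible factor of at least this degree. If another factor had order greater than $1$, then Lemma~\ref{lem:Liouville} would give $2^n\le O(m)^k$, which is false for large $g$.

Suppose next that $m$ is odd. If $m_i\ge M$, then $x=0$ is a simple root of $P$ modulo $p_i$ by \eqref{eq:mod x2}. So exactly one irreducible factor has order divisible by $p_i$, and its order is divisible by $m_i$. By Lemma~\ref{lem:Liouville}, its degree is at least
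\begin{equation}\label{eq:degree}
\frac{n\log m_i}{\log m_i+O(1)}.
\end{equation}
If $m_i<M$, the same lemma shows that any irreducible factor of order divisible by $p_i$ has degree $\gg n$. Thus every irreducible factor of order greater than $1$ has degree at least $cn$, for a constant $c>0$. For $m_0$ large, \eqref{eq:degree} with $i=1$ exceeds $(1-c/2)n$. Since $g=n+O(\log g)$, there can be no second such factor. This proves the claim.

Finally, we choose $f$ so that $P$ has no factor of order $1$. By Lemma~\ref{lem:winding}, $\beta^2-8$ is not a factor. Let $Q$ be any other irreducible polynomial of order $1$, of degree $d$, and let $\alpha$ be one of its eigenvalues. Then $Q$ divides $P$ if and only if $\Phi(\alpha)\in\QQ(\beta)$. We can write $\Phi=\Phi_0+wf$, where $\Phi_0$ does not depend on $f$ and
\[
w=2\gamma^nh_*(\alpha-2)^2(\alpha^2-2)^2
\]
does not vanish at $\alpha$. At least one of $w\alpha^4$ and $w\alpha^5$ is not real. Its multiples by $\beta^i$, for $0\le i<\min\{d,5\}$, are linearly independent over $\QQ$ modulo $\QQ(\beta)$. Moreover, $\alpha^4\beta^i$ and $\alpha^5\beta^i$ are polynomials in $\alpha$ of degree at most $9$ for $0\le i\le4$. Hence the condition $Q\mid P$ confines $f$ to an affine subspace of codimension at least $\min\{d,5\}$. This excludes a proportion at most $T^{-\min\{d,5\}}$ of the choices.

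By Lemmas~\ref{lem:order 1} and~\ref{lem:small factors}, the total proportion excluded is $O(T^{-1}+kT^{-5})$. Since $k\ll\log m\ll m_1\ll T^4$, this is less than $1$ for $m_0$ large. For any remaining $f$, the polynomial $P$ is irreducible and ordinary. Lemmas~\ref{lem:criteria}(b) and~\ref{lem:geometrically simple} supply the other two properties.
\end{proof}

\section{Counting isogeny classes}\label{sec:proofs}

It remains to choose the parameters in the upper bounds and to assemble the results.

\begin{proof}[Proof of Theorem~\ref{T:main}]
In (a), Lemmas~\ref{lem:lower} and~\ref{lem:congruence} give the lower bound for $N^*(g,m)$. For the upper bound, take $K=t=g$ in Lemma~\ref{lem:upper}. Since $M_i\ge g$ for all but $O(\log g)$ indices $i$, we get
\[
\log N(g,m)\le\frac12\sum_{i<g}\log\frac{M_i}g+O(g).
\]
As $\kappa\le g$, we have
\[
\sum_{i<g}\log M_i=\frac{\kappa^2}2\log2+(g-\kappa)\log m+O(g)=g\log m-\frac{(\log m)^2}{2\log2}+O(g).
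\]
This proves (a).

Now let $m\le C_0g$. The choice $K=t=g$ gives $\log N(g,m)\ll g$. If $g/m$ is large, take instead
\[
K=\lceil2Cg/\log(g/m)\rceil,\qquad t=g(m/g)^{1/4}.
\]
Each factor of the product in Lemma~\ref{lem:upper} is then at most $1+(m/g)^{1/8}$. In all cases we obtain $\log N(g,m)\ll g/\log(2+g/m)$.

For the other upper bound, write $P\in\calP(g,m)$ as a polynomial of order $1$ times a product of irreducible polynomials of degrees $g_i$ and orders $m_i\ge2$. For any $t>0$, the number of choices for the first factor is at most $e^{tg}\prod_Q(1-e^{-t\deg Q})^{-1}$, where $Q$ runs over the irreducible polynomials of order $1$. By Lemma~\ref{lem:order 1} this is at most $e^{tg+O(1/t)}$, which is $e^{O(\sqrt g)}$ for $t=g^{-1/2}$. There are at most $\log_2m$ other factors, so there are $e^{O(\log^2g)}$ choices for the pairs $(g_i,m_i)$. Since $\sum m_i\le m$, the Cauchy--Schwarz inequality gives $\sum\sqrt{m_ig_i}\le\sqrt{mg}$. Lemma~\ref{lem:upper simple} now yields $\log N(g,m)\ll\sqrt{mg\log g}$.

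For the lower bounds, \eqref{eq:basic family} and Lemma~\ref{lem:representations} provide a polynomial of order $m$ and degree $O(\log g)$. Multiply it by any subset of the polynomials of Lemma~\ref{lem:order 1} with $30<n\le\sqrt g$, and then by the power of $\beta-2$ that brings the degree to $g$. This shows that $\log N(g,m)\gg\sqrt g$.

If $m\ge\sqrt g$, use \eqref{eq:perturbation} with $f_1=f_3=0$ and $\deg f_2\le\epsilon m$. For a small constant $\epsilon>0$, this degree is allowed. Moreover, Lemma~\ref{lem:rounding} applied to $2^{-k/2}\ZZ^{\lfloor\epsilon m\rfloor}$ gives at least $2^{\lfloor\epsilon m\rfloor}$ choices satisfying \eqref{eq:small}. Hence $\log N(g,m)\gg m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:threshold}]
We may enlarge $C_0$ without changing the implied constant in \eqref{eq:main}. That expression is at least $\frac g2\log C_0-O(g)$ for $C_0g\le m\le e^{\sqrt g}$. It is at least $\frac g4\log m-O(g\log g)$ for $e^{\sqrt g}\le m\le2^g$. So we may assume that $\log N(g,m)\ge g$ throughout the range of part (a). The claim then follows from part (b).
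\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:existence}]
Lemma~\ref{lem:small orders} covers $m_0\le m\le C_0g$, and Lemmas~\ref{lem:lower} and~\ref{lem:congruence} cover $C_0g\le m\le2^g$. Put $\tau(y)=y+\sqrt{y^2-1}$. By \cite[Theorem~1.1]{bclps}, the conclusion holds for large $g$ whenever $m^{1/g}$ lies in a fixed closed subinterval of $(\tau(5/2-\sqrt2),\tau(1/2+\sqrt2))$. The interval $[2,3.5]$ is such a subinterval.
\end{proof}

\section{Remaining questions}\label{sec:questions}

We do not know whether Theorem~\ref{T:existence} holds with $m_0=2$. It fails for $m=1$ by \cite[Corollary~9.1]{dk}. Our proof needs $m$ to be large enough that a representation can be perturbed without moving a zero across $\Gamma$.

The bounds in Theorem~\ref{T:main}(b) agree up to a constant factor when $m\asymp g$. They agree up to a factor $g^{o(1)}$ when $m=g^{o(1)}$. Between these ranges we have not determined the order of magnitude of $\log N(g,m)$.

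The lower bound $\sqrt g$ comes from factors of order $1$, so it says nothing about simple varieties. For fixed $m\ge m_0$ and large $g$, our results place the number of simple isogeny classes between $1$ and $\exp(O(\sqrt{mg\log g}))$. Is this number bounded by a power of $g$ depending on $m$, as it is for $m=1$?

\end{document}
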